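\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage{thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{const}{Construction}

\DeclareMathOperator{\sat}{sat}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Be}{\textup{Berge-}}

\title{On the Berge saturation numbers of graphs in all uniformities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a family $\cF$ of graphs, the \emph{Berge saturation number} $\sat_k(n,\Be\cF)$ is the least size of an $n$-vertex $k$-uniform hypergraph which is edge-maximal subject to containing no Berge copy of a member of $\cF$. English, Gordon, Graber, Methuku, and Sullivan conjectured that this number is $O(n)$ for every $k$ and every finite $\cF$. For an arbitrary single graph, this was known for $k\leq 5$. We prove the conjecture in the stronger form $\sat_k(n,\Be\cF)\leq Cn/k+O(1)$, where $C$ does not depend on $k$. For every single graph $F$, we also determine the coefficient of $n$ asymptotically as $k$ grows.
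\end{abstract}

\section{Introduction}

How sparse can a hypergraph be if it avoids a given pattern, but no longer does so once any edge is added? Given a family $\cF$ of graphs, a graph is \emph{$\cF$-saturated} if it is edge-maximal among the graphs on its vertex set which contain no member of $\cF$. The least size of such a graph on $n$ vertices is the \emph{saturation number} $\sat(n,\cF)$. Erd\H{o}s, Hajnal, and Moon \cite{EHM} found this number for cliques, and K\'aszonyi and Tuza \cite{KT} proved that it is always $O(n)$. For a finite family of $k$-uniform hypergraphs, Pikhurko \cite{Pik} obtained the corresponding bound $O(n^{k-1})$, which is best possible in general.

A graph can also be forbidden in a hypergraph, by means of a definition of Gerbner and Palmer \cite{GP}. A \emph{Berge copy} of a graph $F$ in a hypergraph $H$ consists of injections $\varphi:V(F)\to V(H)$ and $\psi:E(F)\to E(H)$ such that $\varphi(a),\varphi(b)\in\psi(ab)$ for every $ab\in E(F)$. A $k$-uniform hypergraph $H$ is \emph{Berge-$\cF$-saturated} when it has both of these properties:

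\begin{enumerate}
\item $H$ is \emph{Berge-$\cF$-free}, that is, no member of $\cF$ has a Berge copy in $H$, and
\item for every $k$-set $e\subseteq V(H)$ with $e\notin E(H)$, some member of $\cF$ has a Berge copy in $H+e$.
\end{enumerate}

We write $\sat_k(n,\Be\cF)$ for the least size of such a hypergraph on $n$ vertices, and $\sat_k(n,\Be F)$ if $\cF=\{F\}$. This function was introduced by English, Gordon, Graber, Methuku, and Sullivan \cite{EGGMS}. They studied paths, cycles, stars, and matchings, and predicted that the linear bound of K\'aszonyi and Tuza persists in every uniformity.

\begin{conj}[\cite{EGGMS}]\label{conj}
For every fixed $k\geq 3$ and every finite family $\cF$ of graphs, $\sat_k(n,\Be\cF)=O(n)$.
\end{conj}

English, Gerbner, Methuku, and Tait \cite{EGMT} proved the conjecture for every single graph when $3\leq k\leq 5$, and for certain classes of graphs in all uniformities. Further sufficient conditions were given by English, Kritschgau, Nahvi, and Sprangel \cite{EKNS}. To our knowledge, the conjecture has remained open for every $k\geq 6$, even for a single graph. Our first result settles it, with a coefficient that decreases with the uniformity.

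\begin{restatable}{thm}{familiesthm}\label{thm:families}
For every finite family $\cF$ of graphs there is a constant $C=C(\cF)$ such that, for every $k\geq 3$,
\[\sat_k(n,\Be\cF)\leq \frac{C}{k}\,n+O(1).\]
\end{restatable}

The order $n/k$ is correct whenever no member of $\cF$ has an isolated edge; see Proposition~\ref{prop:lower}.

The coefficient of $n$ has been found only for special graphs. For instance, Austhof and English \cite{AE} determined the Berge saturation numbers of stars, and it is shown in \cite{EKNS} that $\sat_k(n,\Be K_\ell)=\frac{\ell-2}{k-1}n+o(n)$ for $k,\ell\geq 3$. Our second result gives this coefficient for every graph, up to a factor which tends to $1$ as $k$ grows. Put
\[D(F):=\min_{ab\in E(F)}\max\{d_F(a),d_F(b)\}-1,\]
and let $t(F)$ be the largest integer $t$ such that every edge of $F$ lies in at least $t$ triangles.

\begin{restatable}{thm}{singlethm}\label{thm:single}
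Let $F$ be a graph, let $D=D(F)$ and $t=t(F)$, and let $h$ be the number of vertices of $F$ with degree greater than $D$. For every $k\geq h+2$,
\[\left(\frac{t}{k-1}+\frac{D-t}{k}\right)n-O(1)\leq \sat_k(n,\Be F)\leq \frac{D}{k-h+1}\,n+O(1).\]
The lower bound holds for every $k\geq 3$.
\end{restatable}

Thus, for a fixed graph $F$, the lower and upper limits of $\sat_k(n,\Be F)/n$ as $n\to\infty$ are both $D(F)/k+O(1/k^2)$. For stars the two bounds have the same coefficient. For cliques the lower bound has the exact coefficient from \cite{EKNS}, with a bounded error term.

Our approach comes from the work of Baker et al.\ \cite{Baker} on the proper rainbow saturation number of $K_4$. If each edge of a hypergraph is regarded as a color available to the pairs inside it, then a Berge copy is precisely a rainbow copy. The construction in \cite{Baker} joins a small core to many copies of a block. Every block vertex already has the largest degree it can afford, so that one more edge forces a rainbow copy through the core. The matching lower bound starts from the neighborhood of a vertex of small degree, which is a small dominating set. We carry both parts over to hypergraphs.

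The obstacle for large $k$ is that an edge joining a vertex to the core must contain many other vertices, and these may complete a forbidden copy. We deal with this by using regular blocks of large girth, whose degree is one less than any forbidden graph would need.

In Section~\ref{sec:families}, we give the constructions for finite families and prove Theorem~\ref{thm:families}. Section~\ref{sec:single} contains the proof of Theorem~\ref{thm:single}.

\vspace{.5cm}
\textbf{Remark.} Taking a core slightly smaller than a minimum vertex cover is the idea of K\'aszonyi and Tuza \cite{KT}. Its hypergraph form, Construction~\ref{const:cover} below, is essentially due to English, Gerbner, Methuku, and Tait \cite{EGMT}, who also introduced feedback vertex sets as cores for this problem. What is new here is the choice of blocks and the use of degrees to show that no forbidden copy occurs. An extension of Conjecture~\ref{conj} to Berge copies of hypergraphs is proposed in \cite{EGMT}; we do not settle that extension.

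\subsection{Notation and Preliminary Definitions}

Graphs and hypergraphs are finite and have no repeated edges, and a \emph{$k$-graph} is a $k$-uniform hypergraph. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$, and $d_H(v)$ for the number of edges containing $v$. Two vertices are \emph{adjacent} if some edge contains both, and $N[v]$ consists of $v$ and the vertices adjacent to it. In a Berge copy, we say that $\psi(ab)$ \emph{represents} $ab$. Since $\psi$ is injective, we always have
\begin{equation}\label{eq:degree}
d_F(a)\leq d_H(\varphi(a)).
\end{equation}
A \emph{Berge cycle of length $\ell\geq 2$} consists of distinct vertices $v_1,\dots,v_\ell$ and distinct edges $e_1,\dots,e_\ell$ with $v_i,v_{i+1}\in e_i$, where indices are taken modulo $\ell$.

A \emph{feedback set} of a graph $F$ is a set $X\subseteq V(F)$ such that $F-X$ is a forest. The \emph{$k$-expansion} of a graph is obtained by adding $k-2$ new vertices to each edge, with different new vertices for different edges.

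Families are non-empty, and every forbidden graph has an edge. We also assume that forbidden graphs have no isolated vertices, since these play no role for large $n$. A term $O(1)$ may depend on $k$ and on the forbidden graphs, but not on $n$. Accordingly, in all constructions $n$ is taken sufficiently large in terms of $k$ and the forbidden graphs.

\section{Finite families}\label{sec:families}

Every Berge-$\cF$-free $k$-graph extends to a saturated one on the same vertex set. It therefore suffices to find a sparse Berge-$\cF$-free $k$-graph to which only few edges can be added.

\subsection{Forests and blocks}

We start by showing that a large set of added edges contains every small forest, placed on vertices which were not adjacent before. As in the rainbow arguments of \cite{Baker}, the embedding is greedy. Some care is needed to keep the constant independent of $k$.

\begin{lem}\label{lem:forest}
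Given positive integers $m,\Delta$ and a function $y:\mathbb N\to\mathbb N$, there is a constant $C_0$ with the following property for all $k\geq 3$ and all $n$. Let $H_0\subseteq H$ be $k$-graphs on the same $n$ vertices, such that no $m$ edges of $H$ have $m$ common vertices. Let $B$ be a set containing all but at most $y(k)$ vertices, with $d_{H_0}(v)\leq\Delta$ for all $v\in B$. If
\[e(H)-e(H_0)>\frac{C_0}{k}\,n+m2^{y(k)},\]
then every forest $T$ on at most $m$ vertices has a Berge copy in $H$ which uses no edge of $H_0$, and in which the images of the vertices lie in $B$ and are pairwise non-adjacent in $H_0$.
\end{lem}

\begin{proof}
Set
\[\lambda:=m(\Delta+1),\qquad M:=\max\Big\{m(2\lambda)^m,\ \max_{3\leq j\leq 8m}2^{\lambda j+y(j)}\Big\},\qquad C_0:=8m(M+m).\]
Let $Y:=V(H)\setminus B$, and start with the edge set $E(H)\setminus E(H_0)$. If $k\leq 8m$, discard the edges contained in $Y$. If $k>8m$, discard the edges with at least $m$ vertices in $Y$. Every $m$-set lies in fewer than $m$ edges, so in either case at most $m2^{y(k)}$ edges are discarded.

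Next, repeatedly delete a vertex of $B$ which lies in fewer than $M+m$ remaining edges, and discard an edge as soon as at least $k/(8m)$ of its vertices have been deleted. Consider the pairs $(v,e)$ such that $v\in e$ and $e$ is still present when $v$ is deleted. There are at most $(M+m)n$ such pairs, and each edge discarded at this stage occurs in at least $k/(8m)$ of them. Hence at most $C_0n/k$ further edges are discarded, and some edges remain at the end.

Let $B'$ be the set of undeleted vertices of $B$. If $k\leq 8m$, then every remaining edge meets $B'$ and is contained in $B'\cup Y$. If $k>8m$, then every remaining edge has more than $k-m-k/(8m)\geq 3k/4$ vertices in $B'$. In particular $B'\neq\emptyset$, and each vertex of $B'$ lies in at least $M+m$ remaining edges.

\begin{claim}\label{claim:trace}
If $S\subseteq V(H)$ and $|S|\leq\lambda k$, then at most $M$ remaining edges $e$ satisfy $e\cap B'\subseteq S$.
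\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:trace}]
If $k\leq 8m$, each such edge is a subset of $S\cup Y$, so there are at most $2^{\lambda k+y(k)}$ of them. If $k>8m$, each such edge has at least $3k/4$ vertices in $S$. Counting $m$-subsets of $S$ bounds the number of these edges by
\[m\binom{\lambda k}{m}\Big/\binom{\lceil 3k/4\rceil}{m}\leq m\left(\frac{\lambda k}{3k/4-m}\right)^m\leq m(2\lambda)^m.\qedhere\]
\end{proof}

By adding edges, we may assume that $T$ is a tree. Order its vertices so that each vertex after the first has exactly one earlier neighbor, and map the first vertex anywhere in $B'$. Suppose that $a$ is the next vertex, and that its earlier neighbor has image $v\in B'$. Let $S$ be the union of the set of images chosen so far and the edges of $H_0$ which meet this set. Then $|S|\leq m(1+\Delta k)\leq\lambda k$.

Of the at least $M+m$ remaining edges at $v$, fewer than $m$ have been used. By Claim~\ref{claim:trace}, some unused one contains a vertex of $B'\setminus S$. Map $a$ to this vertex, and use this edge to represent the edge from $a$ to its earlier neighbor. Continuing in this way embeds all of $T$.
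\end{proof}

The next definition describes the hypergraphs to which we will apply Lemma~\ref{lem:forest}.

\begin{defn}\label{def:frame}
Let $T$ be an induced forest in a graph $F$, let $H_0$ be a $k$-graph, and let $B\subseteq V(H_0)$. We call $(H_0,B)$ a \emph{frame} for $(F,T)$ if every injection $V(T)\to B$ whose images are pairwise non-adjacent in $H_0$ extends to a Berge copy of $F-E(T)$ in $H_0$.
\end{defn}

Our blocks are regular hypergraphs of large girth. Their existence is classical (see Sauer \cite{Sauer}). We also want a partition into perfect matchings, so we include the standard construction from a permutation group.

\begin{lem}\label{lem:block}
For all $q\geq 2$, $d\geq 1$, and $g\geq 2$, there is a non-empty $q$-graph $R(q,d,g)$ whose edge set is the disjoint union of $d$ perfect matchings $M_1,\dots,M_d$, and which has no Berge cycle of length at most $g$.
\end{lem}

\begin{proof}
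A \emph{word} is a sequence $(i_1,a_1)\cdots(i_\ell,a_\ell)$ with $0\leq\ell\leq g$, where $1\leq i_j\leq d$, $1\leq a_j\leq q-1$, and consecutive indices $i_j$ are distinct. For $1\leq i\leq d$, define a permutation $\pi_i$ of the finite set of words as follows. For each word $\omega$ of length less than $g$ which does not end with index $i$, the permutation has the cycle
\[\omega\mapsto\omega(i,1)\mapsto\cdots\mapsto\omega(i,q-1)\mapsto\omega.\]
These cycles are disjoint, and $\pi_i$ fixes all other words. Thus $\pi_i$ has order $q$.

We compose permutations from left to right. For a non-empty word $(i_1,a_1)\cdots(i_\ell,a_\ell)$, the product $\pi_{i_1}^{a_1}\cdots\pi_{i_\ell}^{a_\ell}$ sends the empty word to that word. Hence no such product is the identity.

Take as vertices the elements of the group generated by $\pi_1,\dots,\pi_d$, and let $M_i$ consist of the cosets $\gamma\langle\pi_i\rangle$. Words of length two show that different $M_i$ share no edge. Suppose there is a Berge cycle of length $\ell\leq g$, with vertices $v_j$ and edges $e_j\in M_{i_j}$. Then $v_{j+1}=v_j\pi_{i_j}^{a_j}$ for some $1\leq a_j\leq q-1$. Also $i_j\neq i_{j+1}$, since $e_j$ and $e_{j+1}$ are distinct and intersect. So the product corresponding to a non-empty word is the identity, a contradiction.
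\end{proof}

We also let $R(1,1,g)$ be a single vertex lying in one edge of size one. A copy of $R(q,d,g)$ will be called a \emph{block}, and its edges will be called \emph{petals}.

\subsection{Proof of Theorem~\ref{thm:families}}

Fix a finite family $\cF$ and an integer $m\geq 2$ with $v(F),e(F)\leq m$ for all $F\in\cF$. Let $f$ be the least size of a feedback set of a member of $\cF$, and let $\beta$ be the least size of a vertex cover of a member of $\cF$. Deleting all but one vertex of a vertex cover leaves a star and isolated vertices, so $f+1\leq\beta\leq m$.

We use one construction for $k\leq f$ and another for $k>f$.

\begin{const}\label{const:cover}
Suppose $3\leq k\leq f$. Partition $n$ vertices into a set $X$ of size $\beta-1$ and a set $B$. Let $H_0$ consist of all $k$-sets with exactly one vertex in $B$.
\end{const}

\begin{prop}\label{prop:cover}
In Construction~\ref{const:cover}, $H_0$ is Berge-$\cF$-free, and $(H_0,B)$ is a frame for some $(F,T)$ with $F\in\cF$.
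\end{prop}

\begin{proof}
No two vertices of $B$ are adjacent. So in a Berge copy of any graph, the vertices mapped to $X$ form a vertex cover of size less than $\beta$. Hence $H_0$ is Berge-$\cF$-free.

Choose $F\in\cF$ with a vertex cover of size $\beta$, identify $X$ with all but one vertex of this cover, and let $T:=F-X$. Arrange $X$ cyclically, and for $x\in X$ let $I_x$ be the interval of $k-1$ vertices starting at $x$. These intervals are distinct because $|X|\geq f\geq k$.

Given an injection $\varphi:V(T)\to B$, represent each edge $ax$ with $a\in V(T)$ and $x\in X$ by $I_x\cup\{\varphi(a)\}$. Since $k-1\geq 2$, each edge of $F[X]$ can be represented by an edge through a further vertex of $B$, with a different vertex used for each edge.
\end{proof}

Now suppose $f\geq 1$. Call $(F,X)$ an \emph{optimal pair} if $F\in\cF$ and $X$ is a feedback set of $F$ of size $f$. A component of $F-X$ is \emph{essential} if at least two of its vertices have degree at least $2$ in $F$.

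\begin{obs}\label{obs:essential}
If $(F,X)$ is an optimal pair, then $F-X$ has an essential component.
\end{obs}

\begin{proof}
Take $x\in X$. By the minimality of $f$, the graph $F-(X\setminus\{x\})$ has a cycle, and this cycle passes through $x$. It has at least two other vertices. They lie in one component of $F-X$ and have degree at least $2$ in $F$.
\end{proof}

Let $\mu(F,X)$ be the largest value of $d_F(a)$ over all vertices $a$ in essential components of $F-X$. For the next construction, fix an optimal pair $(F,X)$ for which $\mu(F,X)$ is as small as possible. Let $T$ be the union of the essential components of $F-X$, and put
\[d:=\mu(F,X)-1\geq 1.\]
Every vertex of $T$ has a neighbor in $T$, and therefore has at most $d$ neighbors in $X$.

\begin{const}\label{const:feedback}
Suppose $k\geq 3$ and $1\leq f<k$. Start with the $k$-expansion of $F-V(T)$, whose vertex set contains $X$. We call $X$ the \emph{core}. Define $q$ and sets $X_1,\dots,X_d\subseteq X$ of size $k-q$ as follows.
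\begin{enumerate}[(a)]
\item If $f\leq k-2$ or $d=1$, let $q:=k-f$ and $X_1=\dots=X_d:=X$.
\item If $f=k-1$ and $d\geq 2$, let $q:=2$. Choose distinct $x_1,x_2\in X$, and let $X_1:=X\setminus\{x_1\}$ and $X_2=\dots=X_d:=X\setminus\{x_2\}$.
\end{enumerate}
On new vertices, place as many disjoint copies of $R(q,d,m)$ as possible without exceeding $n$ vertices in total, and let $B$ be the union of their vertex sets. For each block, each $i$, and each petal $P\in M_i$, add the edge $X_i\cup P$. Finally, add isolated vertices to obtain a $k$-graph $H_0$ on $n$ vertices.
\end{const}

\begin{prop}\label{prop:feedback}
In Construction~\ref{const:feedback}, $H_0$ is Berge-$\cF$-free, and $(H_0,B)$ is a frame for $(F,T)$.
\end{prop}

\begin{proof}
Let $G$ be the graph on $V(H_0)\setminus X$ in which two vertices are joined when they are adjacent in $H_0$. A component of $G$ which is not contained in $B$ is one of the following:
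\begin{enumerate}
\item a non-essential component of $F-X$, together with the vertices added to its incident edges in the expansion;
\item the $k-2$ vertices added to an edge of $F[X]$;
\item an isolated vertex of $H_0$.
\end{enumerate}
The vertices added in the expansion have degree $1$ in $H_0$, and a vertex of a non-essential component has the same degree in $H_0$ as in $F$. Thus each component listed above has at most one vertex of degree at least $2$ in $H_0$.

Suppose that some $F'\in\cF$ has a Berge copy in $H_0$, and let $X'$ be the set of vertices of $F'$ mapped to $X$. Each component of $F'-X'$ is mapped into a single component of $G$. By \eqref{eq:degree}, a component of $F'-X'$ with two vertices of degree at least $2$ in $F'$ must be mapped into $B$.

In particular, a cycle in $F'-X'$ would give a Berge cycle of length at most $m$ in a block. So $X'$ is a feedback set of $F'$. As $|X'|\leq f$, the pair $(F',X')$ is optimal. All its essential components are mapped into $B$, where every vertex has degree $d$. Now \eqref{eq:degree} gives
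\[\mu(F',X')\leq d<\mu(F,X),\]
contrary to the choice of $(F,X)$. Hence $H_0$ is Berge-$\cF$-free.

For the second assertion, let $\varphi:V(T)\to B$ be an injection with pairwise non-adjacent images, and extend it by the identity on $V(F)\setminus V(T)$. The expansion represents the edges of $F-V(T)$, so only the edges between $T$ and $X$ remain.

For $a\in V(T)$, the vertex $\varphi(a)$ lies in $d$ distinct edges $e_1,\dots,e_d$ with $X_i\subseteq e_i$, and none of these contains the image of another vertex of $T$. We assign the at most $d$ neighbors of $a$ in $X$ to distinct edges $e_i$ containing them. In case (a), any injective assignment works. In case (b), assign $x_1$ to $e_2$ and $x_2$ to $e_1$ whenever these vertices are neighbors of $a$, and then assign the other neighbors to the unused edges arbitrarily. This gives a Berge copy of $F-E(T)$.
\end{proof}

Combining the two constructions with Lemma~\ref{lem:forest} yields our first theorem.

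\familiesthm*

\begin{proof}
For each $k\geq 3$ and all large $n$, we choose a Berge-$\cF$-free $k$-graph $H_0$ on $n$ vertices and a set $B$ such that $(H_0,B)$ is a frame for some $(F,T)$ with $F\in\cF$.

\begin{enumerate}[leftmargin=5em]
\item[Case 1:] $f=0$.

Let $H_0$ have no edges, let $B:=V(H_0)$, and let $T=F$ be a forest in $\cF$.

\item[Case 2:] $k\leq f$.

Use Proposition~\ref{prop:cover}. As $k\leq m$, we have $e(H_0)\leq 2^mn\leq m2^mn/k$.

\item[Case 3:] $1\leq f<k$.

Use Proposition~\ref{prop:feedback}. Here $q\geq k-f\geq k/(f+1)\geq k/m$, so $e(H_0)\leq dn/q+m\leq m^2n/k+m$.
\end{enumerate}

In all cases $e(H_0)\leq m2^mn/k+m$, and the vertices of $B$ have degree at most $\Delta:=2^m$. Moreover, the number of vertices outside $B$ is at most some $y(k)$ which depends only on $k$ and $\cF$. Let $C_0$ be given by Lemma~\ref{lem:forest} for $m$, $\Delta$, and the function $y$. Then $C_0$ depends only on $\cF$.

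Extend $H_0$ to a Berge-$\cF$-saturated $k$-graph $H$ on the same vertices. No $m$ edges of $H$ have $m$ common vertices, since such edges would contain a Berge copy of $F$. Suppose that $e(H)-e(H_0)>C_0n/k+m2^{y(k)}$. Lemma~\ref{lem:forest} then gives a Berge copy of $T$ using no edge of $H_0$. By Definition~\ref{def:frame}, its vertex map extends to a Berge copy of $F-E(T)$ in $H_0$. Together these form a Berge copy of $F$ in $H$, a contradiction. Therefore
\[e(H)\leq\frac{C_0+m2^m}{k}\,n+O(1).\qedhere\]
\end{proof}

\section{Single graphs}\label{sec:single}

This section is devoted to Theorem~\ref{thm:single}. We treat the lower bound first, by adapting the dominating set argument of \cite{Baker}. It applies equally well to families, so let $D(\cF)$ and $t(\cF)$ be the minima of $D(F)$ and $t(F)$ over $F\in\cF$. An edge whose ends have degree at most $D+1$ lies in at most $D$ triangles, and hence $t(\cF)\leq D(\cF)$. Also, $D(\cF)=0$ exactly when some member of $\cF$ has an isolated edge.

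\begin{prop}\label{prop:lower}
Let $k\geq 3$, $D=D(\cF)$, and $t=t(\cF)$. Every Berge-$\cF$-saturated $k$-graph $H$ on $n$ vertices satisfies
\[e(H)\geq\left(\frac{t}{k-1}+\frac{D-t}{k}\right)(n-2Dk^2).\]
\end{prop}

\begin{proof}
We may assume $D\geq 1$. Call a pair $\{u,v\}$ \emph{good} if, for some $F\in\cF$ and $ab\in E(F)$, there is a Berge copy of $F-ab$ in $H$ which maps $a$ to $u$ and $b$ to $v$. As $H$ is saturated, every $k$-set which is not an edge contains a good pair.

A good pair $\{u,v\}$ has two useful properties. First, by \eqref{eq:degree}, one of its vertices has degree at least $D$. Second, $u$ lies in at least $t$ edges which meet $N[v]$, namely those representing the edges from $a$ to the common neighbors of $a$ and $b$. The same holds with $u$ and $v$ exchanged.

Let $U$ be the set of vertices of degree less than $2D$. Choose a maximal set $I_0$ of pairwise non-adjacent vertices of degree less than $D$. This set contains no good pair. Extend it to a maximal set $I\subseteq U$ in which no pair is adjacent or good. A $k$-subset of $I$ would be a non-edge without a good pair, so $|I|\leq k-1$. Consequently,
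\[S:=\bigcup_{v\in I}N[v]\]
has at most $2Dk^2$ vertices. By the maximality of $I_0$, every vertex outside $S$ has degree at least $D$. By the maximality of $I$, every vertex of $U\setminus S$ forms a good pair with a vertex of $I$, and thus lies in at least $t$ edges meeting $S$.

Let each edge $e\not\subseteq S$ divide one unit of weight equally among the vertices of $e\setminus S$. Each share is at least $1/k$, and is at least $1/(k-1)$ if $e$ meets $S$. So a vertex of $U\setminus S$ receives at least $\frac{t}{k-1}+\frac{D-t}{k}$. Any other vertex outside $S$ receives at least
\[\frac{2D}{k}\geq\frac{D}{k-1}\geq\frac{t}{k-1}+\frac{D-t}{k}.\]
Summing over the vertices outside $S$ completes the proof.
\end{proof}

For the upper bound we again attach regular blocks to a core. This time we can only afford to add boundedly many edges afterwards, so the vertices which do not fit into blocks must be attached to the core as well. We use the following well-known fact; see \cite{AE} for much stronger results of this kind.

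\begin{obs}\label{obs:regular}
Let $q\geq 2$ and $D\geq 1$. On every sufficiently large set $Y$ there is a $q$-graph in which fewer than $q$ vertices have degree $D-1$ and all other vertices have degree $D$.
\end{obs}

\begin{proof}
Among the $q$-graphs on $Y$ with $\lfloor D|Y|/q\rfloor$ edges, take one minimizing the sum of the squares of the degrees. If $d(u)\geq d(v)+2$, then some edge $e$ contains $u$ but not $v$ and has the property that $(e\setminus\{u\})\cup\{v\}$ is not an edge. Replacing $e$ by this set would lower the sum. So any two degrees differ by at most one. The statement follows because the degree sum is at most $D|Y|$ and greater than $D|Y|-q$.
\end{proof}

Fix a graph $F$ with $D:=D(F)\geq 1$, and let $L$ be the set of its vertices of degree at most $D$. By the definition of $D$, the set $L$ is independent, and $h=v(F)-|L|$. We distinguish two types of graphs.

\begin{enumerate}[leftmargin=5em]
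\item[Type 1:] Some vertex of degree $D+1$ has a neighbor in $L$. Let $w$ be such a vertex.

\item[Type 2:] No vertex of degree $D+1$ has a neighbor in $L$. Let $ww'$ be an edge attaining the minimum in the definition of $D$. Then $w$ and $w'$ both have degree $D+1$, and neither has a neighbor in $L$.
\end{enumerate}

\begin{const}\label{const:single}
Let $k\geq h+2$ and $q:=k-h+1\geq 3$. Take as core the set $X:=V(F)\setminus(L\cup\{w\})$, which has size $h-1$. Partition $n-h+1$ further vertices into sets $B$ and $Y$, where $B$ is the vertex set of a disjoint union of copies of $R(q,D,3)$, and
\[y_0\leq |Y|<y_0+v(R(q,D,3))\]
for a sufficiently large constant $y_0=y_0(q,D)$. Place on $Y$ a $q$-graph as in Observation~\ref{obs:regular}, and call its edges petals as well. Let $H_1$ have the edge $X\cup P$ for every petal $P$.

If $F$ has Type 2, make the following adjustment. For the vertices $v\in Y$ of degree $D-1$, choose pairwise disjoint petals $P_v\subseteq Y$ containing no vertex of degree $D-1$. Replace each edge $X\cup P_v$ by $(X\setminus\{w'\})\cup P_v\cup\{v\}$.
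\end{const}

The petals $P_v$ can be chosen one at a time when $y_0$ is large, since at most $D(q+q^2)$ petals are excluded at any step. For Type 1, every edge of $H_1$ contains $X$, and every vertex of $Y$ has degree $D-1$ or $D$. For Type 2, every edge contains $X\setminus\{w'\}$, and every vertex of $Y$ has degree $D$. For both types, the vertices of $B$ have degree $D$, and $e(H_1)\leq Dn/q$.

\begin{prop}\label{prop:upper}
The $k$-graph $H_1$ of Construction~\ref{const:single} is Berge-$F$-free. If a $k$-set $e\notin E(H_1)$ meets $B$, then $H_1+e$ contains a Berge copy of $F$.
\end{prop}

\begin{proof}
The graph $F$ has $h$ vertices of degree greater than $D$, while $H_1$ has at most $|X|=h-1$. So the first assertion follows from \eqref{eq:degree}.

For the second, note that $e$ has at least $q$ vertices outside $X$. Recall also that blocks have no Berge cycles of length $2$ or $3$. In particular, two vertices of $B$ lie in at most one common petal.

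\begin{enumerate}[leftmargin=5em]
\item[Case 1:] $F$ has Type 1.

Choose $u\in e\cap B$ and $v\in e\setminus(X\cup\{u\})$. Let $a_1,\dots,a_p$ be the neighbors of $w$ in $L$. Map $X$ to itself, $w$ to $u$, and $a_1$ to $v$. Represent $wa_1$ by $e$, and represent the other $D$ edges at $w$ by the $D$ edges of $H_1$ at $u$, in any order. For $2\leq i\leq p$, let $P_i$ be the petal of the edge assigned to $wa_i$.

Let $E_v$ be the set of edges of $H_1$ which contain $v$ but not $u$. Then $|E_v|\geq D-1$. Call a vertex of $P_i$ \emph{blocked} if it equals $v$ or lies in an edge of $E_v$. We claim that $P_i$ has at most one blocked vertex. This is clear if $v\in Y$. If $v\in P_i$, a second blocked vertex would give a Berge cycle of length $2$ in the block. If $v\in B\setminus P_i$, two blocked vertices would give a Berge cycle of length $2$ or $3$.

As $q\geq 3$, we may therefore map $a_i$ to an unblocked vertex $u_i\in P_i\setminus\{u\}$. These vertices are distinct, because different petals at $u$ meet only in $u$. Let $E_i$ be the set of the $D-1$ edges of $H_1$ at $u_i$ other than $X\cup P_i$. No edge of $E_i$ contains $u$, and $E_i\cap E_v=\emptyset$ because $u_i$ is unblocked. For $i\neq j$ we have $E_i\cap E_j=\emptyset$, since a common edge would give a Berge cycle on $u,u_i,u_j$.

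Apart from $w$, each $a_i$ has at most $D-1$ neighbors, all in $X$. We represent the corresponding edges using $E_v$ for $i=1$ and $E_i$ for $i\geq 2$.

\item[Case 2:] $F$ has Type 2.

We first find two vertices of $e\setminus X$ which are non-adjacent in $H_1$. Suppose there are none. As $e$ meets $B$, the set $e\setminus X$ then lies in one block. Let $P$ be the petal through two of its vertices. A third vertex of $e\setminus X$ outside $P$ would be adjacent to both, giving a Berge cycle of length $2$ or $3$ in the block. Hence $e\subseteq X\cup P$. Both sets have size $k$, so $e$ is an edge of $H_1$, a contradiction.

So let $u,v\in e\setminus X$ be non-adjacent in $H_1$. Map $X\setminus\{w'\}$ to itself, $w$ to $u$, and $w'$ to $v$, and represent $ww'$ by $e$. Each of $w,w'$ has $D$ other neighbors, all in $X\setminus\{w'\}$. We represent the corresponding edges by the $D$ edges of $H_1$ at $u$ and the $D$ edges of $H_1$ at $v$, which are all distinct.
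\end{enumerate}

Let $X^*$ be the set of vertices mapped to themselves, so that $X^*=X$ in Case 1 and $X^*=X\setminus\{w'\}$ in Case 2. Each vertex of $F$ not yet mapped belongs to $L$ and has all of its at most $D$ neighbors in $X^*$. Map these vertices into distinct unused blocks, and represent their edges by the edges at their images. Finally, represent each edge of $F[X^*]$ by an edge through a further unused block. There are enough blocks when $n$ is large, so we obtain a Berge copy of $F$.
\end{proof}

It remains to put the two bounds together.

\singlethm*

\begin{proof}
Proposition~\ref{prop:lower} gives the lower bound for every $k\geq 3$.

For the upper bound, suppose first that $D\geq 1$. Extend the $k$-graph $H_1$ of Construction~\ref{const:single} to a Berge-$F$-saturated $k$-graph $H$ on the same vertices. By Proposition~\ref{prop:upper}, every added edge is contained in $X\cup Y$, whose size is bounded independently of $n$. Hence
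\[e(H)\leq e(H_1)+\binom{|X\cup Y|}{k}\leq\frac{D}{k-h+1}\,n+O(1).\]

If $D=0$, then $F$ has an isolated edge $ab$, and $h=v(F)$. Take the $k$-expansion of $F-\{a,b\}$ and add isolated vertices to reach order $n$. This $k$-graph has $e(F)-1$ edges, so it is Berge-$F$-free. Since $k\geq v(F)+2$, any new edge has two vertices outside $V(F)\setminus\{a,b\}$ and can represent $ab$. The $k$-graph is therefore saturated, and $\sat_k(n,\Be F)\leq e(F)-1=O(1)$.
\end{proof}

\end{document}
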